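\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\sub}{\mathsf{\Lambda}}
\newcommand{\tX}{\widetilde{X}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title[The exact stable range]{The exact stable range for the topological complexity of pure graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every connected graph with at least two essential vertices, we find the exact number of particles at which the higher topological complexity of its ordered configuration spaces reaches its stable value. The range in Farber's conjecture is optimal precisely when the graph is a union of three forests. For any number of particles, we also show that a pure graph braid group of cohomological dimension $d\geq2$ satisfies $\TC_r=rd$ whenever $r\geq d$.
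\end{abstract}

\maketitle

\section{Introduction}

As particles are added to a graph, the complexity of moving them without collisions grows and then becomes constant. Farber conjectured that two particles for each essential vertex are enough to reach the final value \cite{Far05}, and Knudsen proved this conjecture \cite{Knu22}. In this paper, we determine exactly how many are needed.

Let $\graf$ be a connected graph, with loops and multiple edges allowed and with bivalent vertices smoothed away. Let $V$ be its set of essential vertices, those of valence at least $3$, and put $m(\graf)=|V|$. For $S\subseteq V$, let $E(S)$ be the set of edges with both ends in $S$. We call a nonempty set $S$ \emph{dense} if
\[|E(S)|>3(|S|-1),\]
and we let $\nu(\graf)$ be the largest number of pairwise disjoint dense sets. Our first result concerns the $r$th topological complexity $\TC_r$ \cite{Far03,Rud10} of the ordered configuration space $\Conf_k(\graf)$.

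\begin{theorem}\label{thm:range}
Let $\graf$ be a connected graph with $m(\graf)\geq2$, and let $k,r>0$. Then
\[\TC_r(\Conf_k(\graf))=r\,m(\graf)\quad\text{if and only if}\quad k\geq 2m(\graf)-\nu(\graf).\]
For smaller $k$, we have $\TC_r(\Conf_k(\graf))\leq r(m(\graf)-1)$.
\end{theorem}

By a theorem of Nash-Williams \cite{NW64}, the number $\nu(\graf)$ vanishes if and only if $\graf$ is a union of three forests, so these are the graphs for which Farber's range $k\geq 2m(\graf)$ is optimal. For the complete graph on $n\geq4$ vertices, the threshold is $2n-\lfloor n/7\rfloor$.

Below the threshold, the natural upper bound is $rd_k$, where $d_k$ is the cohomological dimension of the pure graph braid group $P_k(\graf)=\pi_1(\Conf_k(\graf))$. We set $d_k=0$ for $k\leq0$. Our second result applies to every number of particles.

\begin{theorem}\label{thm:unstable}
Let $\graf$ be a connected graph, and suppose that $d_k\geq2$. For $r\geq2$, we have
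\[rd_k-d_{k-2r+1}\leq\TC_r(\Conf_k(\graf))\leq rd_k.\]
The upper bound is attained if $r>k/2$, if $r\geq d_k$, or if $d_k=\min\{k,m(\graf)\}$.
\end{theorem}

The groups excluded here are free, and their topological complexity is well known. The theorem implies that $\sum_{r\geq1}\TC_{r+1}(\Conf_k(\graf))x^r$ has the form $P(x)/(1-x)^2$, where $P$ is a polynomial and $P(1)$ is the Lusternik--Schnirelmann category. This answers the rationality question of Farber--Oprea \cite{FO19} for these spaces. We do not know whether $\TC_r=rd_k$ in the remaining range $2\leq r\leq k/2<d_k<\min\{k,m(\graf)\}$, and we do not give a formula for $d_k$ below the threshold.

Knudsen's theorem, which followed work on trees \cite{Far05,AGH}, on fully articulated and banana graphs \cite{LRM}, and on planar graphs \cite{Knu21}, comes with the estimate $\TC_r\geq r\min\{\lfloor k/2\rfloor,m(\graf)\}$ for $k\geq4$. This estimate is sharp for trees. An instance of earlier stabilization was found by L\"utgehetmann--Recio-Mitter \cite{LRM}, namely three particles on two vertices joined by at least four edges, with $r=2$. For unordered configurations, which we do not treat, see \cite{Knu23,JS}, and see \cite{Knu24} for a survey.

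The proof in \cite{Knu22} applies the criterion of \cite{GLO15,FO19} to two free Abelian subgroups of rank $m(\graf)$ that differ by a relabeling of the particles. If $\graf$ has no loops and $k<2m(\graf)$, then there are no such subgroups, by the rank formula of An--Oh--Park \cite{AOP}. We keep the idea of relabeling, but we replace tori with cycles built from pairs of spanning trees. To use them, we prove a lower bound that applies to any homology class meeting enough hyperplanes (Theorem \ref{thm:general}). Its proof starts from the equivariant description of topological complexity in \cite{FGLO,FO19} and, like the arguments of \cite{FM20,Dra20,Li22,EFMO}, proceeds by controlling centralizers. Here the control comes from actions on trees.

\subsection{Conventions} Topological complexity is reduced, and $\TC_1$ is the Lusternik--Schnirelmann category. Graphs are finite, and $\graf$ is always connected with $m(\graf)>0$, so that its configuration spaces are connected. The edge containing a half-edge $h$ is $e(h)$. A \emph{class} on a space is a homology class with coefficients in some local system of vector spaces over a field. Signs are suppressed.

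\section{Graphs and their cubical models}\label{section:models}

Fix $k$, and divide each edge of $\graf$ into $2k+4$ \emph{segments}. A subgraph of $\graf$ will mean a subcomplex of this subdivision. For a simplicial graph $\sub$, let $D_\ell(\sub)\subseteq\sub^\ell$ be the union of all products of $\ell$ pairwise disjoint closed cells.

\begin{theorem}[{\cite{Abr00}}]\label{thm:abrams}
The cube complex $D_\ell(\sub)$ is nonpositively curved. It is homotopy equivalent to $\Conf_\ell(\sub)$ if $\sub$ has no isolated vertices and all cycles, and all paths between distinct non-bivalent vertices, have length greater than $\ell$.
\end{theorem}

We write $X=D_k(\graf)$ and $G=\pi_1(X)=P_k(\graf)$, and we write $\tX$ for the universal cover. For $\sub'\subseteq\sub$, the links of $D_\ell(\sub')$ are full subcomplexes of those of $D_\ell(\sub)$. The inclusion is therefore a local isometry. On each component, it is injective on fundamental groups and lifts to a convex embedding of universal covers \cite[II.4.14]{BH99}.

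A \emph{label} is a pair $\kappa=(p,e)$ of a particle $p\in\{1,\ldots,\ell\}$ and a segment $e$. Its \emph{wall} $D_\ell(\sub)_\kappa$ consists of the configurations in which $p$ is at the midpoint of $e$. This space is a copy of $D_{\ell-1}(\sub- e)$, where $\sub-e$ is the largest subgraph of $\sub$ disjoint from the closed segment $e$. The components of the preimage of a wall in a universal cover are hyperplanes of a CAT(0) cube complex, so they are convex and separating \cite{Sag95}.

Two labels are \emph{adjacent} if they have the same particle or the same segment. Distinct adjacent labels have disjoint walls. A set $K$ of $s$ labels is \emph{independent} if its particles are distinct and its closed segments are disjoint. In this case, the intersection $D_\ell(\sub)_K$ of the corresponding walls has the open neighborhood $D_\ell(\sub)_K\times(0,1)^s$, and excision gives a homomorphism
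\[\partial_K:H_d(D_\ell(\sub);M)\to H_{d-s}(D_\ell(\sub)_K;M).\]
Geometrically, it intersects a cycle with the walls, and it may be computed one wall at a time. If $J$ is a set of pairwise adjacent labels, and $D_\ell(\sub)^J$ is the subcomplex of cubes missing their walls, then we have the exact sequence
\begin{equation}\label{eq:exact}
H_d(D_\ell(\sub)^J;M)\to H_d(D_\ell(\sub);M)\xrightarrow{(\partial_\kappa)}\bigoplus_{\kappa\in J}H_{d-1}(D_\ell(\sub)_\kappa;M).
\end{equation}

\begin{definition}
A class $z$ on $D_\ell(\sub)$ has \emph{depth at least $s$} if $\partial_Kz\neq0$ for some independent set $K$ of $s$ labels. For $s=0$, this means that $z\neq0$.
\end{definition}

If $\sub_1$ and $\sub_2$ are disjoint, then $D_{\ell_1}(\sub_1)\times D_{\ell_2}(\sub_2)$ is a union of components of $D_{\ell_1+\ell_2}(\sub_1\sqcup\sub_2)$. By the K\"unneth theorem, the cross product of classes of depths at least $s_1$ and $s_2$, defined over the same field, has depth at least $s_1+s_2$. The freedom to change local systems also allows us to enlarge the graph.

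\begin{lemma}\label{lem:extension}
Let $\sub'\subseteq\sub$. If $D_\ell(\sub')$ carries a class of degree $d$ and depth at least $s$, then so does $D_\ell(\sub)$, over the same field.
\end{lemma}
\begin{proof}
We may assume that the class lies in $H_d(C';M')$ for a component $C'$ of $D_\ell(\sub')$. Let $C$ be the component of $D_\ell(\sub)$ containing $C'$, and let $\widehat C\to C$ be the cover corresponding to $\pi_1(C')$. Then $C'$ is a deformation retract of $\widehat C$, so $M'$ extends to $\widehat C$. Write $\widehat C_K$ for the preimage of $C_K$. In the universal cover, each component of the preimage of $C_K$ is convex, so its intersection with the convex subcomplex $\widetilde{C}'$ is empty or contractible. Hence $C'_K\to\widehat C_K$ is a homotopy equivalence onto a union of components, and the image of our class in $H_{d-s}(\widehat C_K;M')$ is nonzero.

Let $M$ be the local system on $C$ obtained by taking the direct sum of $M'$ over the fibers of the cover. The isomorphisms $H_*(C;M)\cong H_*(\widehat C;M')$ and $H_*(C_K;M)\cong H_*(\widehat C_K;M')$ commute with $\partial_K$, and the lemma follows.
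\end{proof}

\section{A lower bound from depth}\label{section:argument}

Our lower bounds come from the following result, which is proved in Section \ref{section:proof} after some preparation in Section \ref{section:trees}.

\begin{theorem}\label{thm:general}
Suppose that $X$ carries a class of degree $d$ and depth at least $s\geq2$. For every $r\geq2$, we have
\[\TC_r(X)\geq\max\left\{rs,\ rd-d_{k-s(r-1)-1}\right\}.\]
\end{theorem}

We apply it to two kinds of classes, both constructed in Section \ref{section:classes}.

\begin{proposition}\label{prop:dense}
If $2m(\graf)-\nu(\graf)\leq k\leq 2m(\graf)$, then $X$ carries a class of degree $m(\graf)$ and depth at least $m(\graf)$.
\end{proposition}

\begin{proposition}\label{prop:two}
If $d_k\geq2$, then $X$ carries a class of degree $d_k$ and depth at least $2$.
\end{proposition}

The matching upper bound is the subject of Section \ref{section:collapse}.

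\begin{proposition}\label{prop:collapse}
If $k<2m(\graf)-\nu(\graf)$, then $\Conf_k(\graf)$ has the homotopy type of a CW complex of dimension less than $m(\graf)$.
\end{proposition}

We now deduce the main theorems from these statements and three known facts. First, we have $\TC_1(X)=d_k$ by asphericity and \cite{EG57}, and consequently $\TC_r(X)\leq rd_k$. Second, we have $d_k\leq\min\{k,m(\graf)\}$ by \cite{Swi01}. Third, by \cite[Thm. 3.1]{Knu22},
\begin{equation}\label{eq:knudsen}
\TC_r(X)\geq r\min\{\lfloor k/2\rfloor,m(\graf)\}\qquad\text{for $k\geq4$ and $r>0$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Write $m=m(\graf)$ and $\nu=\nu(\graf)$. We always have $\TC_r\leq rm$. If $k<2m-\nu$, then $d_k\leq m-1$ by Proposition \ref{prop:collapse}, so $\TC_r\leq r(m-1)$. If $2m-\nu\leq k\leq 2m$, then Proposition \ref{prop:dense} shows that $d_k=m$, which settles the case $r=1$, and Theorem \ref{thm:general} with $s=m$ gives $\TC_r\geq rm$ for $r\geq2$. If $k>2m$, then \eqref{eq:knudsen} applies.
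\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
The lower bound is Theorem \ref{thm:general} with $s=2$, applied to the class of Proposition \ref{prop:two}. If $r>k/2$, then $d_{k-2r+1}=0$, and the two bounds agree. If $d_k\leq r\leq k/2$, then \eqref{eq:knudsen} gives $\TC_r\geq rd_k$.

If $d_k=m(\graf)$, then $k\geq 2m(\graf)-\nu(\graf)$ by Proposition \ref{prop:collapse}, and Theorem \ref{thm:range} applies. Finally, suppose that $d_k=k$. The class of Proposition \ref{prop:two} is then a cellular cycle of top dimension, with nonzero coefficient on some cube $e_1\times\cdots\times e_k$. For $K=\{(p,e_p)\}_{p=1}^k$, the space $X_K$ is the center of this cube, and $\partial_K$ reads off the coefficient. Thus Theorem \ref{thm:general} applies with $s=k$.
\end{proof}

\section{Tripods and dense graphs}\label{section:classes}

A \emph{tripod} at an essential vertex $v$ is the union $\mathsf{Y}$ of three segments at $v$. The complex $D_2(\mathsf{Y})$ is a circle made of twelve edges, and each wall consists of two points. Over any field, its fundamental class has degree $1$ and depth at least $1$. Products of these classes use two particles for each vertex. On a dense set, we can save one particle.

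\begin{lemma}\label{lem:cycle}
Let $S$ be a dense set that is minimal under inclusion. There is a subgraph $\sub_S$, a union of closed edges from $E(S)$, such that $D_{2|S|-1}(\sub_S)$ carries a class of degree $|S|$ and depth at least $|S|$ with coefficients in $\mathbb{F}_2$.
\end{lemma}
\begin{proof}
If $S=\{v\}$, then there is a loop at $v$, and we take its fundamental class. Suppose that $|S|\geq2$, so that $E(S)$ contains no loops. Choose $E_0\subseteq E(S)$ with $|E_0|=3|S|-2$, and let $\sub_S$ be the union of these edges.

Consider pairs $(x,h)$, where $x\subseteq E_0$ and $h$ assigns to each $v\in S$ a half-edge $h_v$ at $v$. Call such a pair \emph{admissible} if
\begin{enumerate}
\item $x$ is a spanning tree on $S$;
\item the edges $e(h_v)$ are distinct members of $E_0\setminus x$; and
\item the remaining $|S|-1$ edges of $E_0$ form a spanning tree $y$ on $S$.
\end{enumerate}
To see that admissible pairs exist, fix $e_0\in E_0$. By minimality, every nonempty $S'\subseteq S$ spans at most $3(|S'|-1)$ edges of $E_0\setminus\{e_0\}$. By \cite{NW64}, this condition implies that $E_0\setminus\{e_0\}$ is a disjoint union of three forests, and counting shows that each is a spanning tree. Take two of them as $x$ and $y$, and root the third at an endpoint of $e_0$. Let $h_v$ lie in $e_0$ if $v$ is the root, and let it point toward the root in the third tree otherwise.

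Regard $h_v$ as the closed arc from $v$ to the midpoint of $e(h_v)$. For an admissible pair, these $|S|$ arcs and the $|S|-1$ midpoints of the edges of $x$ are pairwise disjoint. Each way of assigning the particles bijectively to these pieces determines a subdivided $|S|$-cube in $D_{2|S|-1}(\sub_S)$. Let $z$ be the sum of these cubes over all admissible pairs and all assignments.

We claim that $z$ is a cycle. Consider the face of one of our cubes on which the particle in $h_v$ is at $v$. The cubes having this face correspond to the edges at $v$ whose removal from $y\cup\{e(h_v)\}$ leaves a spanning tree. This graph has a unique cycle, which passes through $v$, so there are exactly two such edges. For the face on which the particle is at the midpoint of $e(h_v)$, the same argument applies to $x\cup\{e(h_v)\}$. Thus, the faces cancel in pairs.

Now fix one cube of $z$, and let $K$ consist of the labels $(p_v,e_v)$, where $p_v$ is the particle in $h_v$ and $e_v$ is the segment of $h_v$ containing $v$. Then $\partial_Kz$ is a sum of points, one for each cube of $z$ with the same half-edges $h_v$ and the same particles $p_v$. These cubes differ in the assignment of the other particles to edges. In $D_{2|S|-1}(\sub_S)_K$, no particle can pass through a vertex of $S$, so this assignment is locally constant. The points therefore lie in distinct components, and $\partial_Kz\neq0$.
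\end{proof}

\begin{remark}
For two vertices joined by four edges, the cycle $z$ is the surface class studied in \cite{CL18,AK22}. A different generalization of that class, supported on complete bipartite graphs, appears in \cite{An26}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Choose $2m(\graf)-k\leq\nu(\graf)$ disjoint dense sets, which we may take to be minimal, and choose a tripod at each essential vertex outside of them. The tripods and the subgraphs $\sub_S$ are pairwise disjoint. The cross product of their classes involves $k$ particles and has the required degree and depth, so Lemma \ref{lem:extension} completes the proof.
\end{proof}

For the second proposition, we begin by finding one wall.

\begin{lemma}\label{lem:one}
Let $\sub\subseteq\graf$, and suppose that $H_d(D_\ell(\sub);M)\neq0$ with $d>0$. There exist a subgraph $\sub'\subseteq\sub$, a class $z\in H_d(D_\ell(\sub');M)$, and a label $(p,e)$ such that $\partial_{(p,e)}z\neq0$ and $e$ contains an essential vertex of $\graf$.
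\end{lemma}
\begin{proof}
Choose $\sub'$ minimal with $H_d(D_\ell(\sub');M)\neq0$, and let $z$ be a nonzero class. Some segment $e$ of $\sub'$ contains an essential vertex of $\graf$, since otherwise $\sub'$ is a disjoint union of points and intervals, and the components of $D_\ell(\sub')$ are contractible. Apply \eqref{eq:exact} to the set of all labels with segment $e$. The first term vanishes by minimality, so some $\partial_{(p,e)}z$ is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Write $d=d_k$. Since $X$ is a finite aspherical complex, $\mathbb{Z}$ has a resolution of length $d$ by finitely generated projective $\mathbb{Z}[G]$-modules. It follows that $H^d(G;\mathbb{Z}[G])$ is nonzero and finitely generated, and that
\[H_d(G;M)\cong\mathrm{Hom}_G(H^d(G;\mathbb{Z}[G]),M)\]
for every right module $M$. Let $M$ be a simple quotient of $H^d(G;\mathbb{Z}[G])$. Then $H_d(X;M)\neq0$. Each prime acts on $M$ either invertibly or by zero, so $M$ is a vector space over a prime field.

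Take $\sub'$, $z$, and $(p,e)$ as in Lemma \ref{lem:one}, and let $v$ be the essential vertex in $e$. We have the nonzero class
\[z_1=\partial_{(p,e)}z\in H_{d-1}(D_{k-1}(\sub'-e);M).\]
Since $k\geq d\geq2$, there is a particle $p'\neq p$. If $\partial_{(p',e')}z_1\neq0$ for some $e'$, then $z$ has depth at least $2$, and we conclude by Lemma \ref{lem:extension}.

Otherwise, by \eqref{eq:exact}, the class $z_1$ comes from the subcomplex in which $p'$ lies at a vertex of the subdivision. This subcomplex is a disjoint union of spaces $D_{k-2}(\sub'')$, where each $\sub''$ is contained in the largest subgraph $\graf_1\subseteq\graf$ missing $v$. By Lemma \ref{lem:extension}, there is a nonzero class of degree $d-1$ on $D_{k-2}(\graf_1)$. Let $\graf_2$ be the largest subgraph missing all closed segments at $v$. The graphs $\graf_1$ and $\graf_2$ are homeomorphic, so $D_{k-2}(\graf_1)\simeq D_{k-2}(\graf_2)$ by Theorem \ref{thm:abrams}. Since $d-1>0$, Lemmas \ref{lem:one} and \ref{lem:extension} give a class on $D_{k-2}(\graf_2)$ of degree $d-1$ and depth at least $1$. Its product with the class of a tripod at $v$ has degree $d$ and depth at least $2$, and we apply Lemma \ref{lem:extension} once more.
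\end{proof}

\section{Collapsing the top cells}\label{section:collapse}

In this section, we work with the unsubdivided graph and write $m=m(\graf)$. \'Swi\k{a}tkowski \cite{Swi01} shows that the unordered configuration space of $k$ points in $\graf$ deformation retracts onto the following finite cube complex. A cube consists of a multiset $x$ of edges and a state for each essential vertex $v$. The state is ``empty,'' ``occupied,'' or a half-edge $h_v$ at $v$, and the size of $x$ plus the number of nonempty states is $k$. The dimension of the cube is the number of half-edge states. Each $h_v$ determines two facets: in one, $v$ is occupied, and in the other, $v$ is empty and $x$ is replaced by $x+e(h_v)$.

The next definition describes an obstruction to collapsing the $m$-cubes.

\begin{definition}
Let $U\subseteq V$, and consider pairs $(x,h)$, where $x$ is a multiset of $j$ edges and $h$ assigns to each $v\in U$ a half-edge $h_v$ at $v$. A nonempty set $Z$ of such pairs is a \emph{$U$-system of weight $j$} if, for every $(x,h)\in Z$ and $v\in U$, the set $Z$ contains
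\begin{enumerate}
\item[(a)] a pair $(x,h')$, and
\item[(b)] a pair $(x'',h'')$ with $x''+e(h''_v)=x+e(h_v)$,
\end{enumerate}
where each of $h'$ and $h''$ differs from $h$ at $v$ and nowhere else.
\end{definition}

We call the passage to any such pair in $Z$ a \emph{move} of type (a) or (b) at $v$. Moves are reversible. For $S\subseteq U$, an \emph{$S$-orbit} is an equivalence class of the relation generated by moves at vertices of $S$. Edges of multisets are always counted with multiplicity.

\begin{lemma}\label{lem:spanning}
Let $w$ be a function from a $U$-system to multisets of edges, such that a move at $v$ either preserves $w$ or exchanges one edge at $v$ for another. Suppose that some value of $w$ has size less than $|U|$. Then there exist a nonempty $S\subseteq U$ and an $S$-orbit on which the edges of $w$ meeting $S$ always form a tree with vertex set $S$.
\end{lemma}
\begin{proof}
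Choose a member of the system and a set $S$ met by fewer than $|S|$ edges of $w$, with $|S|$ as small as possible. The number of edges of $w$ meeting $S$ is constant on the $S$-orbit of this member. At any member of the orbit, consider the graph on $S$ formed by the edges of $w$ in $E(S)$. No edge of $w$ meets two of its components, so some component is met by fewer edges than it has vertices. By minimality, this component is all of $S$. A connected graph on $S$ has at least $|S|-1$ edges, so the graph is a tree, and no other edge of $w$ meets $S$.
\end{proof}

Write $\nu(U)$ for the largest number of disjoint dense subsets of $U$.

\begin{lemma}\label{lem:weight}
The weight $j$ of a $U$-system is at least $|U|-\nu(U)$.
\end{lemma}
\begin{proof}
We use induction on $|U|$, and we may assume that $j<|U|$. Lemma \ref{lem:spanning} with $w=x$ provides a set $S$ and an $S$-orbit $Z_S$. On this orbit, we have $e(h_v)\in E(S)$ for $v\in S$. Indeed, if $e(h_v)$ is not a loop, then it belongs to $x$ after a move of type (b) at $v$. Hence the pairs $(x\cap E(S),h|_S)$ with $(x,h)\in Z_S$ form an $S$-system $Z'$, in which $x$ is always a spanning tree on $S$.

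We claim that $S$ contains a dense set. Suppose not; in particular, $E(S)$ has no loops. For $(x,h)\in Z'$, the edge $e(h_v)$ is not in $x$, since a move of type (b) at $v$ would then produce a repeated edge. Moreover, $e(h_v)\neq e(h_{v'})$ for $v\neq v'$, since the same move would otherwise put $e(h_{v'})$ in $x$. Therefore, the set
\[y=E(S)\setminus\left(x\cup\{e(h_v):v\in S\}\right)\]
has size $|E(S)|-(2|S|-1)\leq|S|-2$. A move of type (b) preserves $y$, and a move of type (a) at $v$ replaces $e(h'_v)$ by $e(h_v)$ in $y$.

Apply Lemma \ref{lem:spanning} to $Z'$ with $w=y$, obtaining $S'\subseteq S$ and an $S'$-orbit. Since $y$ is too small to span $S$, we have $S'\neq S$. On this orbit, $e(h_v)\in E(S')$ for $v\in S'$, because this edge belongs to $y$ after a move of type (a) at $v$. Thus, the pairs $(x\cap E(S'),h|_{S'})$ from the orbit form an $S'$-system. Its weight is less than $|S'|$, since $x$ is a tree. By induction, $S'$ contains a dense set, and this contradiction proves the claim.

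Finally, take the $(U\setminus S)$-orbit of a member of $Z_S$ in the original system. Moves outside of $S$ do not involve edges in $E(S)$, so the tree $x\cap E(S)$ is constant on this orbit. Removing it and forgetting $h|_S$ yields a $(U\setminus S)$-system of weight $j-|S|+1$. By induction and the claim,
\[j\geq|U|-1-\nu(U\setminus S)\geq|U|-\nu(U).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
In \'Swi\k{a}tkowski's complex, collapse $m$-cubes through free facets for as long as possible. If any $m$-cubes remain, then each facet of each of them lies in another, so they form a $V$-system of weight $k-m$. Lemma \ref{lem:weight} gives $k\geq2m-\nu(\graf)$, contrary to assumption. Thus, the unordered configuration space is homotopy equivalent to a complex of dimension less than $m$, and so is its covering space $\Conf_k(\graf)$.
\end{proof}

\section{Trees and convex sets}\label{section:trees}

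Let $J$ be a set of pairwise adjacent labels. The hyperplanes of $\tX$ with labels in $J$ are disjoint, so they have a dual tree $T_J$, whose edges are labeled by $J$. There is a $G$-equivariant map $\rho_J:\tX\to T_J$ that projects the open product neighborhood of each of these hyperplanes onto the corresponding open edge. The preimage of a vertex is a convex subcomplex. Orienting the segments of $\graf$ orients the edges of $T_J$ invariantly, so $G$ acts without inversions.

We use some standard facts about such actions \cite{Ser80,CM87}. An element either fixes a point or is hyperbolic, in which case it translates a unique axis. Every element commuting with a hyperbolic element acts on its axis by a translation, possibly trivial. A finitely generated group with no global fixed point contains hyperbolic elements, and the union of their axes is an invariant subtree contained in every other one.

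We say that $g\in G$ \emph{crosses} the label $\kappa$ if $g$ is hyperbolic on $T_{\{\kappa\}}$. For $\kappa\in J$, this tree is obtained from $T_J$ by collapsing the edges with other labels. Thus, $g$ crosses $\kappa$ if and only if $g$ is hyperbolic on $T_J$ and its axis contains an edge labeled $\kappa$.

For the rest of the paper, fix $r\geq2$ and disjoint closed segments $e_1,\ldots,e_s$ with $2\leq s\leq k$. Put $u=\min\{k,s(r-1)+1\}$. Choose injections $c_1,\ldots,c_r:\{1,\ldots,s\}\to\{1,\ldots,k\}$ such that $c_1(j)=j$, such that $c_2(j)\equiv j+1 \pmod k$, and such that the union of their images has $u$ elements. Set
\[K_i=\{(c_i(j),e_j):1\leq j\leq s\},\qquad\mathcal{K}=K_1\cup\cdots\cup K_r.\]
Each $K_i$ is independent, and any two labels in $\mathcal{K}$ are joined by a sequence of adjacent labels in $\mathcal{K}$.

Let $T_j$ be the tree associated to the set of all labels with segment $e_j$, and put
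\[Q=(T_1\times\cdots\times T_s)^r.\]
With the Euclidean product metric, $Q$ is a complete CAT(0) cube complex of dimension $rs$. The group $\Pi=G^r$ acts on it, and the maps $\rho_J$ combine to give an equivariant map $\rho:\tX^r\to Q$. We write a point of $Q$ as $y=(y_1,\ldots,y_r)$, with $y_i=(y_{i1},\ldots,y_{is})$. Call $y$ \emph{marked} if each $y_{ij}$ is interior to an edge labeled $(c_i(j),e_j)$. The set of marked points is $\Pi$-invariant.

For a finitely generated subgroup $B\leq G$, let $N_j(B)\subseteq T_j$ be the fixed set of $B$ if it is nonempty and the minimal invariant subtree otherwise. Put $N(B)=\prod_jN_j(B)$. We call $B$ \emph{linear} if each $N_j(B)$ is a line on which $B$ acts nontrivially by translations, and if the resulting group of translations of $N(B)\cong\mathbb{R}^s$ is infinite cyclic.

\begin{definition}
If $B$ is not linear, let $Q(B)$ be the set of $y\in N(B)^r$ such that $y_{1j}=\cdots=y_{rj}$ whenever $B$ has a fixed point in $T_j$. If $B$ is linear, let $Q(B)$ be the set of $y\in N(B)^r$ such that every difference $y_i-y_1$ is a real multiple of a translation vector of $B$.
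\end{definition}

In either case, $Q(B)$ is closed, convex, and $B^r$-invariant, and it contains the diagonal of $N(B)^r$. For $a\in G$, we have $Q(aBa^{-1})=(a,\ldots,a)Q(B)$. If $B$ is linear, then $Q(B)$ is a Euclidean space of dimension $s+r-1$, which is less than $rs$.

The next lemma is where the labeling of the particles is used.

\begin{lemma}\label{lem:centralizer}
Suppose that $B$ is not linear and that $Q(B)$ contains a marked point. Then the centralizer $A$ of $B$ fixes $N(B)$ pointwise, and $\cd(A)\leq d_{k-u}$.
\end{lemma}
\begin{proof}
For a marked point $y$, we have $y_{1j}\neq y_{2j}$, since $c_1(j)\neq c_2(j)$. Hence $B$ has no fixed point in any $T_j$. Each label of $\mathcal{K}$ occurs on an edge of some $N_j(B)$, so each is crossed by some element of $B$.

Suppose that $a\in A$ is hyperbolic on some $T_j$. Its axis is $B$-invariant and so equals $N_j(B)$. Thus $a$ crosses a label $\kappa\in\mathcal{K}$. Let $\kappa'\in\mathcal{K}$ be adjacent to $\kappa$, and consider the axis of $a$ in $T_{\{\kappa,\kappa'\}}$, on which $B$ acts by translations. Some element of $B$ crosses $\kappa'$, so this axis contains edges with both labels. It follows that $a$ crosses $\kappa'$, and that an element of $B$ crosses $\kappa$ if and only if it crosses $\kappa'$.

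Repeating this argument along sequences of adjacent labels, we find that $a$ crosses every label of $\mathcal{K}$, and that each element of $B$ crosses either all of them or none. By the first statement, every $N_j(B)$ is an axis of $a$, on which $B$ acts by translations. By the second, the $s$ translation homomorphisms $B\to\mathbb{Z}$ have the same kernel. Hence $B$ is linear, a contradiction.

Therefore, each $a\in A$ has a fixed point in each $T_j$. Its fixed set is a $B$-invariant subtree, so it contains $N_j(B)$. This proves the first assertion.

In particular, if $p$ is one of the $u$ particles occurring in $\mathcal{K}$, then $A$ stabilizes a hyperplane with particle $p$. So $A$ fixes a vertex of $T_J$, where $J$ is the set of all labels with particle $p$. Given a nonempty $A$-invariant convex subcomplex $C\subseteq\tX$, the invariant subtree $\rho_J(C)$ contains a fixed vertex. The preimage of this vertex in $C$ is again a nonempty $A$-invariant convex subcomplex, and the position of $p$ is constant on it. Starting from $\tX$ and treating the $u$ particles in turn, we obtain such a subcomplex on which all of them are stationary. Thus $A$ embeds in the fundamental group of a component of $D_{k-u}(\sub)$ for some $\sub\subseteq\graf$, and hence in $P_{k-u}(\graf)$.
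\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{section:proof}

Put $t=\TC_r(X)$. Let $\Delta\leq\Pi$ be the diagonal subgroup, and let $Y$ be the join of $t+1$ copies of the discrete $\Pi$-set $\Pi/\Delta$. This is a countable simplicial complex of dimension $t$, in which the stabilizer $\Pi_\sigma$ of a simplex $\sigma$ fixes it pointwise. As in \cite{FGLO,FO19}, there is an equivariant map
\[\varphi:\tX^r\to Y.\]
Indeed, $X^r$ is covered by $t+1$ open sets that deform into the diagonal. Each lifts to the cover associated to $\Delta$, so its preimage in $\tX^r$ maps equivariantly to $\Pi/\Delta$, and a partition of unity assembles these maps into $\varphi$.

We first attach a convex set to each simplex of $Y$. Every coset has a unique representative of the form $(1,b_2,\ldots,b_r)$. If one of the vertices of $\sigma$ is the coset $\Delta$, let $B_\sigma\leq G$ be generated by the entries of the representatives of all vertices of $\sigma$. Then $\Pi_\sigma$ is the diagonal copy of the centralizer of $B_\sigma$.

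\begin{lemma}\label{lem:carriers}
There are closed convex sets $Q_\sigma\subseteq Q$, indexed by the simplices of $Y$, such that $Q_{g\sigma}=gQ_\sigma$ for $g\in\Pi$, and such that $Q_\sigma=Q(B_\sigma)$ whenever $\Delta$ is a vertex of $\sigma$. For every chain $\sigma_0\subset\cdots\subset\sigma_l$, the intersection $Q_{\sigma_0}\cap\cdots\cap Q_{\sigma_l}$ is nonempty.
\end{lemma}
\begin{proof}
Every simplex has a translate with $\Delta$ as a vertex. Suppose that both $\sigma$ and $g\sigma$ have this property. Then $g=(a,\ldots,a)b^{-1}$, where $a\in G$ and $b\in B_\sigma^r$ is the representative of a vertex of $\sigma$. Since $B_{b^{-1}\sigma}=B_\sigma$, we have $B_{g\sigma}=aB_\sigma a^{-1}$. Since $b$ preserves $Q(B_\sigma)$, it follows that $Q(B_{g\sigma})=gQ(B_\sigma)$. Hence the sets $Q_\sigma$ are well defined.

Given a chain, we may assume that $\Delta$ is a vertex of $\sigma_0$, so that the groups $B_{\sigma_i}$ increase with $i$. It suffices to show that $\bigcap_iN_j(B_{\sigma_i})$ is nonempty for each $j$. These subtrees form a decreasing sequence of fixed sets followed by an increasing sequence of minimal subtrees. If both kinds occur, then the last group with a fixed point preserves the first minimal subtree, so it fixes a point of that subtree. This point lies in the intersection.
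\end{proof}

Next, we use these sets to build a map to $Q$. Given finitely many points $y^{(i)}\in Q$ and weights $\lambda_i\geq0$ with sum $1$, their \emph{barycenter} is the unique minimizer of $\sum_i\lambda_i\,\mathrm{dist}(-,y^{(i)})^2$. It commutes with isometries and lies in every closed convex set containing the points. It is also $1$-Lipschitz for the Wasserstein distance on probability measures, so it is continuous in the points and weights and, for fixed points, Lipschitz in the weights \cite[\S\S4, 6]{Stu03}.

Give $Y$ its second barycentric subdivision, whose vertices are the chains $\gamma$ of simplices of $Y$. Put $Q_\gamma=\bigcap_{\sigma\in\gamma}Q_\sigma$, and define $\pi_\gamma:Q\to Q_\gamma$ as follows. If the stabilizer $\Pi_\gamma$ fixes a point of $Q_\gamma$, let $\pi_\gamma$ be constant at such a point. Otherwise, let it be the nearest point projection. Making one choice for each orbit of chains, we arrange that $\pi_{g\gamma}(gy)=g\pi_\gamma(y)$. We obtain a continuous equivariant map
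\[F:Y\times\tX^r\to Q\]
by sending $(\sum_\gamma\lambda_\gamma\gamma,x)$ to the barycenter of the points $\pi_\gamma(\rho(x))$ with weights $\lambda_\gamma$. For a closed simplex $\tau$ of the subdivision, write $F_\tau=F(\tau\times\tX^r)$.

\begin{lemma}\label{lem:generic}
Almost every marked point $q$ has the following property: if $F_\tau$ meets the orbit $\Pi q$, then $\dim\tau\geq rs$ and $\cd(\Pi_\tau)\leq d_{k-u}$.
\end{lemma}
\begin{proof}
Consider the $\Pi$-translates of the sets $Q(B)$ with $B$ linear, together with those sets $F_\tau$ that are Lipschitz images of simplices of dimension less than $rs$. These form a countable, $\Pi$-invariant family of sets of $rs$-dimensional Hausdorff measure zero. Let $q$ be a marked point outside of their union.

Suppose that $F_\tau$ meets $\Pi q$. The vertices of $\tau$ are nested chains $\gamma_0\subset\cdots\subset\gamma_l$. Choose $\sigma\in\gamma_0$, and translate so that $\Delta$ is a vertex of $\sigma$. Every $Q_{\gamma_i}$ lies in the convex set $Q_\sigma=Q(B_\sigma)$, so $F_\tau$ does too. Thus $Q(B_\sigma)$ contains a point of $\Pi q$. This point is marked, and $B_\sigma$ is not linear by our choice of $q$.

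By Lemma \ref{lem:centralizer}, the group $\Pi_\sigma$ fixes $Q_\sigma$ pointwise and has cohomological dimension at most $d_{k-u}$. Since $\Pi_\tau\leq\Pi_{\gamma_i}\leq\Pi_\sigma$, we have the required bound on $\cd(\Pi_\tau)$, and every $\pi_{\gamma_i}$ is constant. Hence $F_\tau$ is a Lipschitz image of $\tau$, and our choice of $q$ forces $\dim\tau\geq rs$.
\end{proof}

It remains to bring in the homology class.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $z$ be a class of degree $d$ with $\partial_Kz\neq0$, where $K$ is an independent set of $s$ labels, and take $e_1,\ldots,e_s$ above to be the segments of $K$. Each $K_i$ is the image of $K$ under a permutation of the particles. Applying these permutations to $z$ and to its local system, we obtain classes $z_i\in H_d(X;M_i)$ with $\partial_{K_i}z_i\neq0$. Choose a component $W_i$ of $X_{K_i}$ on which $\partial_{K_i}z_i$ is nonzero. Let $M$ be the external tensor product of the $M_i$, and write $H_*^\Pi$ for Borel equivariant homology with coefficients in $M$.

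A component $\widetilde W_i$ of the preimage of $W_i$ in $\tX$ is the intersection of $s$ hyperplanes, so it is convex. Over all $i$, these $rs$ hyperplanes determine an open cube of marked points in $Q$. Choose $q$ in this cube as in Lemma \ref{lem:generic}. Since there are no inversions, the orbit $\Pi q$ has one point in each translate of the cube. Over the cube, $\rho$ is a product projection with contractible fiber $\prod_i\widetilde W_i$. Excision therefore identifies the target of the homomorphism
\[\rho_*:H_{rd}(X^r;M)=H_{rd}^\Pi(\tX^r)\to H_{rd}^\Pi(Q,Q\setminus\Pi q)\]
with $H_{rd-rs}(W_1\times\cdots\times W_r;M)$. Under this identification, $z_1\times\cdots\times z_r$ is sent to the cross product of the $W_i$-components of the classes $\partial_{K_i}z_i$. By the K\"unneth theorem, $\rho_*\neq0$.

Let $L\subseteq Y$ be the invariant subcomplex formed by the simplices $\tau$ of the subdivision for which $F_\tau$ misses $\Pi q$. Then $F$ is a map of pairs
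\[(Y\times\tX^r,L\times\tX^r)\to(Q,Q\setminus\Pi q).\]
The maps $\rho$ and $F\circ(\varphi,\mathrm{id})$ are equivariantly homotopic along geodesics in $Q$. Since $\tX^r$ is contractible, it follows that $\rho_*$ factors through $H_{rd}^\Pi(Y,L)$, so this group is nonzero.

In particular, $L\neq Y$, and Lemma \ref{lem:generic} gives $t\geq rs$. For the other inequality, consider the spectral sequence of the skeletal filtration,
\[E^1_{a,b}=\bigoplus_{\tau}H_b(\Pi_\tau;M)\implies H_{a+b}^\Pi(Y,L),\]
where $\tau$ runs over the orbits of $a$-simplices not in $L$. Its terms vanish for $a>t$ and, by Lemma \ref{lem:generic}, for $b>d_{k-u}$. Hence $rd\leq t+d_{k-u}$. Since $d_{k-u}=d_{k-s(r-1)-1}$, the proof is complete.
\end{proof}

\end{document}
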